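# A Global Liouville–Haantjes Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tempesta and Tondo proved that a non-degenerate integrable system admits a symplectic-Haantjes ($\omega\mathscr H$) structure near a Liouville torus. We prove that every integrable system admits such a structure on the entire complement of its equilibria, singular fibres included, with no non-degeneracy or compactness assumption. On a compact phase space, the structure extends across the equilibria after a modification of the integrals. We also give a criterion for the global existence of a semisimple structure. Finally, we show that equilibria cannot in general be included when the integrals are prescribed. Near a focus-focus fibre, a structure exists exactly when the Vũ Ngọc invariant is harmonic. Among compact toric manifolds, only products of spheres admit one.

## 1. Introduction

A recurrent theme in the theory of integrable systems is the attempt to encode a family of commuting integrals in a tensorial object. In the bi-Hamiltonian approach of Magri [13], this object is a Nijenhuis recursion operator. Its existence near a Liouville torus is, however, a strong constraint on the Hamiltonian, as Brouzet [6] and Fernandes [11] showed, and it fails generically [5].

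Tempesta and Tondo [19] overcame this difficulty by using an algebra of operators with vanishing Haantjes torsion. Their Liouville–Haantjes theorem concerns a Hamiltonian $H$ with $n$ independent integrals $H_\alpha$ in involution, satisfying the non-degeneracy condition $\det(\partial^2H/\partial J_a\partial J_b)\neq0$ in action variables. Near a Liouville torus, it provides a semisimple Abelian Haantjes algebra, compatible with the symplectic form, with a basis such that $K_\alpha^TdH=dH_\alpha$. The operators are diagonal in action-angle variables and their eigenvalues are ratios of frequencies. They are therefore defined where these variables exist and no frequency of $H$ vanishes.

The theory has since been extended to total and partial separation of variables [14, 15] and to Jacobi and cosymplectic manifolds [1, 2]. The local existence of semisimple structures is noted in [2]. Further models have been worked out [12], and gl-regular Haantjes operators have been described locally [4]. To our knowledge, all the general existence results available are local, or confined to a neighbourhood of a regular torus.

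This paper addresses the global problem. Our main result is that *every integrable system admits an Abelian $\omega\mathscr H$ structure on the whole set where $dH\neq0$*. Given a vector field $Y$ with $Y(H)=1$, we attach to each first integral $f$ the operator

$$K_fV=Y(f)\,V+\omega(V,Y)\,Z_f-\omega(V,Z_f)\,Y,\qquad Z_f=X_f-Y(f)X_H. \tag{1}$$

This formula requires no quadratures. It is unaffected by degeneracy, monodromy, and singular or non-compact fibres. Its operators are not semisimple. The two operators found in [19] for the Post–Winternitz system, by solving an overdetermined system of PDEs, turn out to be special cases.

Two questions then arise. The first is whether a global structure can be chosen semisimple. We show that this requires a *translation net* transversal to $H$ on the space of tori. The condition is also sufficient when there is a Lagrangian section, and hence always in two degrees of freedom. It can fail for a non-degenerate system with global action-angle variables.

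The second question is whether the equilibria can be included. If $H$ is proper and the integrals may be modified, they always can. For prescribed integrals we give exact answers in two settings: near a simple focus-focus fibre, and on compact toric manifolds. In particular, the spherical pendulum with its angular momentum has no global structure, so the exclusion of equilibria from the main result is necessary.

Section 2 collects the notions we need, and Section 3 contains the global theorem. Semisimple structures are studied in Section 4, focus-focus equilibria in Section 5 and toric systems in Section 6. Section 7 lists some open questions.

## 2. Haantjes algebras and integrable systems

### 2.1. Preliminaries

All objects are smooth. The Haantjes torsion of an operator field $L$ is

$$\begin{aligned}\mathcal H_L(V,W)={}&L^4[V,W]+[L^2V,L^2W]-2L^3\big([V,LW]+[LV,W]\big)\\&+L^2\big([V,L^2W]+4[LV,LW]+[L^2V,W]\big)\\&-2L\big([LV,L^2W]+[L^2V,LW]\big).\end{aligned}\tag{2}$$

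We call $L$ a *Haantjes operator* if $\mathcal H_L=0$. The following facts are known.

**Lemma 1.**

(a) *An operator which is diagonal in local charts is Haantjes.*

(b) *If $L$ is Haantjes, so is $fI+gL$ for all functions $f,g$.*

(c) *If $L^2=0$, then $L$ is Haantjes.*

(d) *The kernel of a Haantjes projector is integrable.*

(e) *An almost complex structure is Haantjes if and only if it is integrable.*

*Proof.* For (a) see [19, Section 2], and for (b) see [3, Corollary 3.3]. Every term of (2) contains $L^2$, which gives (c). If $L^2=L$ and $LV=LW=0$, then (2) reduces to $L[V,W]$, which gives (d). If $L^2=-I$, then (2) is $-4$ times the Nijenhuis torsion, so (e) is the Newlander–Nirenberg theorem. ∎

Let $(M,\omega)$ be a symplectic manifold of dimension $2n\ge4$. Our conventions are $\iota_{X_f}\omega=df$ and $\{f,g\}=\omega(X_f,X_g)$.

An operator $K$ is *compatible* if $\omega(KV,W)=\omega(V,KW)$. In that case $K^TdH=df$ is equivalent to $KX_H=X_f$. Moreover, the form $\omega((K-\lambda I)\cdot,\cdot)$ is skew-symmetric. Hence the eigenspaces of $K$, real or complex, have even dimension. Taking the Pfaffian shows that the characteristic polynomial of $K$ is the square of a monic polynomial of degree $n$ with smooth coefficients.

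**Definition 2** ([19]). An *Abelian $\omega\mathscr H$ structure of class $n$* is a free $C^\infty(M)$-module $\mathscr H$ of rank $n$, closed under composition, whose elements are commuting, compatible Haantjes operators. It is *semisimple* if its elements are diagonalizable over $\mathbb R$ at every point.

### 2.2. Haantjes structures of a given system

**Definition 3.** An *integrable system* $(H;H_1,\dots,H_n)$ consists of functions $H_\alpha$ in involution, independent on a dense open set of *regular* points, and a function $H$ such that

$$dH=\sum_\alpha a_\alpha\,dH_\alpha,\qquad a_\alpha\in C^\infty(M). \tag{3}$$

A *Haantjes structure* for the system is an Abelian $\omega\mathscr H$ structure of class $n$ with a basis satisfying the chain equations

$$K_\alpha^TdH=dH_\alpha,\qquad\alpha=1,\dots,n. \tag{4}$$

On the regular set, (3) just says that $\{H,H_\alpha\}=0$. It holds everywhere if $H$ is a function of the $H_\alpha$.

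Haantjes structures restrict to open subsets. Composing $(H_1,\dots,H_n)$ with a local diffeomorphism only changes the basis of $\mathscr H$.

**Lemma 4.** *In every Haantjes structure, $\sum_\alpha a_\alpha K_\alpha=I$.*

*Proof.* Let $Q=\sum a_\alpha K_\alpha$, so that $QX_H=X_H$. At a regular point $x$, the map $K\mapsto KX_H$ is an isomorphism from the algebra $\mathscr H_x$ of values at $x$ onto the Lagrangian subspace $\mathcal L$ spanned by the $X_{H_\alpha}$. Hence $Q^2=Q$. By commutativity, $Q$ is the identity on $\mathcal L$. Compatibility then gives

$$\ker Q=(\operatorname{im}Q)^\perp\subset\mathcal L\subset\operatorname{im}Q.$$

Thus $Q=I$ at regular points, and everywhere by continuity. ∎

### 2.3. Split points

**Definition 5.** A point is *split* for a Haantjes structure $\mathscr H$ if some $K\in\mathscr H$ has $n$ distinct real eigenvalues there.

The next lemma is a form of the theorem on Darboux–Haantjes coordinates of [19].

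**Lemma 6.** *The split points form an open set. Near each of them, $\mathscr H$ has a basis of complementary projectors $\pi_1,\dots,\pi_n$ of rank two, unique up to order, and the forms $\omega_i=\omega(\pi_i\cdot,\cdot)$ are closed. If $\mathscr H$ is semisimple, every regular point is split.*

*Proof.* The Pfaffian polynomial of $K$ has $n$ simple real roots at the given point, and hence nearby. Since eigenspaces have even dimension, $K$ is diagonalizable there with two-dimensional eigenspaces. Its spectral projectors are polynomials in $K$ with smooth coefficients, so they belong to $\mathscr H$ by Lemma 4. They are pointwise independent, so they form a basis, and they are the primitive idempotents of each $\mathscr H_x$.

By Lemma 1(d), $\ker\pi_i$ has two local first integrals $x_i,y_i$. Together these functions form a chart, in which $\omega_i=f_i\,dx_i\wedge dy_i$. Since $\omega=\sum\omega_i$ is closed, $f_i$ depends only on $x_i,y_i$. Thus $\omega_i$ is closed.

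Finally, $\dim\mathscr H_x=n$ at a regular point. If $\mathscr H$ is semisimple, there are therefore at least $n$ joint eigenspaces. A generic element separates them, and it has at most $n$ eigenvalues. ∎

## 3. Complete integrability and global Haantjes structures

### 3.1. The operator of a first integral

Let $M_H=\{dH\ne0\}$. On $M_H$ fix a vector field $Y$ with $Y(H)=1$, for instance $Y=\nabla H/|\nabla H|^2$ for a Riemannian metric. For a first integral $f$ of $H$, define $K_f$ by (1), and put

$$N_f=K_f-Y(f)I,\qquad EV=\omega(V,Y)Y.$$

At each point, $K_f$ depends linearly on $df$, and $K_H=I$.

**Proposition 7.** *Let $f,g$ be first integrals of $H$. Then $K_f$ is compatible, $K_f^TdH=df$, and*

$$N_fN_g=\{f,g\}E. \tag{5}$$

*In particular, $K_f$ and $K_g$ commute if and only if $\{f,g\}=0$. Every element of the associative $C^\infty(M_H)$-algebra generated by all the $K_f$ is a Haantjes operator.*

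*Proof.* From $\omega(X_H,Y)=1$ and $\{f,H\}=\{g,H\}=0$ we obtain

$$\omega(Z_f,Y)=0,\qquad\omega(Z_f,X_H)=0,\qquad\omega(Z_f,Z_g)=\{f,g\}.$$

The expression

$$\omega(N_fV,W)=\omega(V,Z_f)\,\omega(W,Y)-\omega(V,Y)\,\omega(W,Z_f)$$

is skew-symmetric in $V,W$, so $N_f$ and $K_f$ are compatible. Next,

$$N_fX_H=Z_f,\qquad N_fY=0,\qquad N_fZ_g=\{f,g\}Y.$$

The first identity gives $K_fX_H=X_f$. The other two give (5), and hence $[K_f,K_g]=2\{f,g\}E$, where $E$ vanishes nowhere.

We also have $N_fE=EN_f=E^2=0$. Every element of the algebra therefore has the form $\lambda I+N$, with $N=cE+\sum_kc_kN_{f_k}$. By skew-symmetry of the bracket,

$$N^2=\sum_{k,l}c_kc_l\{f_k,f_l\}E=0.$$

Parts (c) and (b) of Lemma 1 complete the proof. ∎

### 3.2. The global theorem

**Theorem 8 (Global Liouville–Haantjes theorem).**

(a) *Every integrable system $(H;H_1,\dots,H_n)$ has a Haantjes structure on the whole of $M_H$, with basis $K_{H_1},\dots,K_{H_n}$.*

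(b) *Let $H\in C^\infty(M)$, and suppose that the closure $C$ of its set of critical values has empty interior. This holds whenever $H$ is proper, and in particular when $M$ is compact. Then the following are equivalent:*

- (i) *There are functions $H_1=H,H_2,\dots,H_n$ in involution, independent on a dense open set.*
- (ii) *There is an Abelian $\omega\mathscr H$ structure on all of $M$, with a basis $K_1=I,K_2,\dots,K_n$, such that the forms $K_\alpha^TdH$ are exact on $M$ and independent on a dense open set.*

*Given (i), the potentials in (ii) can be taken to be $H,\chi(H)H_2,\dots,\chi(H)H_n$, where $\chi$ vanishes exactly on $C$.*

*Proof.* (a) Let $\mathscr H$ be the module spanned by the $K_{H_\alpha}$. By Proposition 7, its elements are commuting, compatible Haantjes operators, and (4) holds. It is free because the $dH_\alpha$ are independent on a dense set. By (3) it contains $K_H=I$, and hence each $N_{H_\alpha}$. Since $N_{H_\alpha}N_{H_\beta}=0$, it is closed under composition.

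(b) The assertion about proper functions follows from Sard's theorem, since their critical values form a closed set.

Assume (ii), and write $K_\alpha^TdH=dH_\alpha$. As in [19], compatibility of $K_\beta K_\alpha$ gives

$$\{H_\alpha,H_\beta\}=\omega(K_\beta K_\alpha X_H,X_H)=0.$$

Assume (i). Choose a sequence of functions $\chi_k\geq0$ with compact supports in $\mathbb R\setminus C$, such that the sets $\{\chi_k>0\}$ cover $\mathbb R\setminus C$. The operator $K_{\chi_k(H)H_\alpha}$ vanishes outside the closed set $H^{-1}(\operatorname{supp}\chi_k)\subset M_H$, so it extends by zero smoothly to $M$. Choose $\varepsilon_k>0$ decreasing so fast that

$$\chi=\sum_k\varepsilon_k\chi_k,\qquad K_\alpha=\sum_k\varepsilon_kK_{\chi_k(H)H_\alpha}\quad(\alpha\ge2)$$

converge with all derivatives on compact sets.

On the dense set $M_H$ we have $K_\alpha=K_{G_\alpha}$, where $G_\alpha=\chi(H)H_\alpha$. By continuity, $K_\alpha$ is compatible and satisfies $K_\alpha^TdH=dG_\alpha$ on $M$. Likewise, the traceless parts $N_\alpha$ of the $K_\alpha$ satisfy $N_\alpha N_\beta=0$ on $M$. By Lemma 1, the module spanned by $I,K_2,\dots,K_n$ is an Abelian algebra of Haantjes operators.

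Finally,

$$dH\wedge dG_2\wedge\dots\wedge dG_n=\chi(H)^{n-1}\,dH\wedge dH_2\wedge\dots\wedge dH_n.$$

The closed set $H^{-1}(C)$ has empty interior, because $H$ is a submersion on a dense open set. The potentials are therefore independent on a dense open set, and the module is free of rank $n$. ∎

**Remark 9.** If the data are real analytic, so are the operators in (a), provided $Y$ is defined by an analytic metric. For rational data on the standard $\mathbb R^{2n}$, the Euclidean metric gives rational operators.

Proposition 7 also covers superintegrable systems, since it places all the integrals in a single non-Abelian algebra of Haantjes operators. This algebra contains $E$, which is not compatible. That cannot be avoided, because a nonzero commutator of compatible operators is never compatible.

### 3.3. The Brouzet and Post–Winternitz systems revisited

For Brouzet's Hamiltonian $H=J_1(1+J_2^2)$ with integrals $J_1,J_2$, the structure given in [19] has poles along $J_1J_2=0$. With $Y=(1+J_2^2)^{-1}\partial_{J_1}$, formula (1) gives

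$$K_{J_2}=\frac{\partial_{\phi_2}\otimes d\phi_1+\partial_{J_1}\otimes dJ_2}{1+J_2^2},\qquad K_{J_1}=\frac{I-2J_1J_2K_{J_2}}{1+J_2^2}.$$

These operators are defined on all of $\mathbb R^2\times\mathbb T^2$.

The Post–Winternitz Hamiltonian $H=\frac12(p_x^2+p_y^2)+axy^{-2/3}$, with $a\neq0$, has the integrals

$$\begin{aligned}f&=2p_x^3+3p_xp_y^2+9ay^{1/3}p_y+6axy^{-2/3}p_x,\\ g&=p_y^4-12ay^{1/3}p_xp_y+4axy^{-2/3}p_y^2-18a^2y^{2/3}+4a^2x^2y^{-4/3}.\end{aligned}$$

With $Y=a^{-1}y^{2/3}\partial_x$, both operators take the form

$$\lambda I+\partial_x\otimes(A\,dy+B\,dp_y)+(A\,\partial_{p_y}-B\,\partial_y)\otimes dp_x.$$

For $f$ we find $(\lambda,A,B)=(6p_x,\,3p_y,\,9y)$, and for $g$,

$$(\lambda,A,B)=\big(4p_y^2+8axy^{-2/3},\ -4p_xp_y-12ay^{1/3},\ -12yp_x\big).$$

These are exactly the operators of [19, Section 6.2].

## 4. Semisimple structures and translation nets

In this section all points are regular, and the connected components of the common level sets of the integrals are compact. They are then the fibres of a Lagrangian torus bundle $p:M\to B$, and $H=h\circ p$. In action-angle variables,

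$$\omega=\sum_ad\phi_a\wedge dJ_a,\qquad X_H=\sum_a\nu_a\,\partial_{\phi_a},\qquad\nu_a=\frac{\partial h}{\partial J_a}.$$

**Definition 10.** A *translation net* on $B$ is an unordered $n$-tuple of line fields which are locally the coordinate directions of a chart $(u_1,\dots,u_n)$ in which the actions take the form

$$J=\gamma_1(u_1)+\dots+\gamma_n(u_n),$$

for curves $\gamma_i$ in $\mathbb R^n$. The net is *transversal* to $h$ if none of the derivatives $\partial h/\partial u_i$ vanishes at any point.

Such nets occur in Fernandes' criterion for a recursion operator near a torus [11], where $h$ must also be additive in the $u_i$. Here additivity will be replaced by the open condition of transversality. Unlike a recursion operator, a Haantjes structure need not be invariant under the flow, so we recover the net by averaging.

### 4.1. An averaging lemma

Consider an action-angle domain consisting of split points of a Haantjes structure. Let $K_a$ be the basis with $K_a^TdH=dJ_a$, and write

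$$\pi_i=\sum_ae_i^aK_a,\qquad K_b=\sum_il_i^b\pi_i. \tag{6}$$

The $\pi_i$ might be permuted along loops of the torus. In that case we pass to a finite covering on which they are single-valued. We denote the average over the torus by $\langle\cdot\rangle$, and define 1-forms on the base by

$$\beta_i^b=\sum_a\langle l_i^be_i^a\rangle\,dJ_a. \tag{7}$$

**Lemma 11.** *The forms $\beta_i^b$ are closed, and $\sum_i\beta_i^b=dJ_b$. For each $i$, the forms $\beta_i^1,\dots,\beta_i^n$ span a line at every point, and $\sum_b\nu_b\beta_i^b\ne0$.*

*Proof.* By (6),

$$\iota_{\partial_{\phi_b}}\omega_i=\pi_i^TdJ_b=l_i^b\,\pi_i^TdH=\sum_al_i^be_i^a\,dJ_a. \tag{8}$$

Summing over $i$ and averaging gives $\sum_i\beta_i^b=dJ_b$. Since $\omega_i$ is closed, the differential of (8) is the Lie derivative of $\omega_i$ along $\partial_{\phi_b}$, whose average is zero. Hence $\beta_i^b$ is closed.

Fix $i$, and put $\lambda=\sum_bl_i^b\,d\phi_b$ and $\theta^a=e_i^a\lambda$. Lemma 4 gives $\lambda(X_H)=1$. By (8), the form $\omega_i-\sum_a\theta^a\wedge dJ_a$ contains only terms $dJ_a\wedge dJ_b$. Thus $d\omega_i=0$ implies that each $\theta^a$ is closed on each torus.

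We now work on one torus. The vector $e_i=(e_i^1,\dots,e_i^n)$ never vanishes, so the form $\rho=|e_i|\lambda$ is smooth. It is also closed. Indeed, where $e_i^c\ne0$ we can write $\theta^a=g_a\theta^c$, and closedness of the $\theta^a$ gives $dg_a\wedge\theta^c=0$. On that set $\rho=\pm(\sum_ag_a^2)^{1/2}\theta^c$, so $d\rho=0$.

Averaging identifies the cohomology ring of a torus with the algebra of constant forms. Since $\rho\wedge\theta^a=0$, it follows that $\langle\rho\rangle\wedge\langle\theta^a\rangle=0$. Moreover,

$$\langle\rho\rangle(X_H)=\langle|e_i|\rangle>0.$$

Therefore $\langle\theta^a\rangle=c_a\langle\rho\rangle$ for some numbers $c_a$. With $\eta_i=\sum_ac_a\,dJ_a$, we obtain

$$\beta_i^b=\langle\rho\rangle(\partial_{\phi_b})\,\eta_i,\qquad\sum_b\nu_b\beta_i^b=\langle|e_i|\rangle\,\eta_i.$$

Since $\sum_i\beta_i^b=dJ_b$, the $n$ covectors $\eta_i$ span the cotangent space of the base. Hence none of them is zero. ∎

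### 4.2. The criterion

**Theorem 12.** *If the system has a semisimple Haantjes structure on $M$, then $B$ carries a translation net transversal to $h$. The converse holds if $p$ has a Lagrangian section. For $n=2$, the two conditions are equivalent without further assumptions.*

*Proof.* Let $\mathscr H$ be semisimple. By Lemma 6 all points are split. Define endomorphisms of $T^*B$ locally by $P_i\,dJ_b=\beta_i^b$. By (8), $P_i$ is the fibrewise average of the restriction of $\pi_i^T$ to $p^*T^*B$. The unordered family $\{P_i\}$ is therefore globally defined.

By Lemma 11, the $P_i$ have rank one and their sum is the identity. Their images are thus $n$ independent lines, and the $P_i$ are the associated projectors.

Write locally $\beta_i^b=dA_i^b$. The map $A_i=(A_i^1,\dots,A_i^n)$ has constant rank one, so $A_i=\gamma_i(u_i)$ for a function $u_i$ whose differential spans the image of $P_i$. The $u_i$ form a chart, and $J=\sum_i\gamma_i(u_i)$ after adjusting a constant. Finally,

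$$\frac{\partial h}{\partial u_i}\,du_i=P_i\,dh=\sum_b\nu_b\beta_i^b\ne0.$$

Conversely, a Lagrangian section identifies $M$ with the quotient of $T^*B$ by the lattice generated by the forms $2\pi\,dJ_a$ [8]. Let $(u,t)$ be the cotangent coordinates of a chart of the net, so that $\omega=\sum dt_i\wedge du_i$. The generators of the lattice act by

$$t_i\mapsto t_i+2\pi(\gamma_i^a)'(u_i).$$

Two charts of the net differ locally by a permutation and by reparametrizations of the single variables. Both kinds of transformation preserve the unordered family of planes $\operatorname{span}(\partial_{u_i},\partial_{t_i})$. If $\pi_i$ are the corresponding projectors, the operators

$$K_\alpha=\sum_i\frac{\partial H_\alpha/\partial u_i}{\partial H/\partial u_i}\,\pi_i \tag{9}$$

are therefore defined on all of $M$. They are compatible and satisfy (4). Locally they span the same module as the $\pi_i$, which is a semisimple algebra of Haantjes operators by Lemma 1(a).

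For $n=2$, the integrals immerse $B$ in $\mathbb R^2$. Each component of $B$ is then a non-compact surface, and has the homotopy type of a graph. The obstructions to a Lagrangian section lie in second cohomology groups of $B$ [8], so they vanish. ∎

For the net $u=J$, formula (9) is the one of [19]. Other nets remove the conditions on the Hessian and on the single frequencies.

**Corollary 13.** *A semisimple Haantjes structure exists near a Liouville torus if and only if $X_H\neq0$ on that torus.*

*Proof.* Necessity follows from (4). If $dh\ne0$ at the torus, choose coordinates $u_i$, linear in the actions, such that all the $\partial h/\partial u_i$ are nonzero there. Then apply Theorem 12 over a small ball. ∎

**Example 14.** Let $H=e^{J_1}\cos J_2$ on $\mathbb R^2\times\mathbb T^2$, with integrals $J_1,J_2$. This system is non-degenerate, since its Hessian determinant is $-e^{2J_1}$. It has no equilibria, so Theorem 8 gives a global Haantjes structure. We show that no global structure is semisimple.

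Suppose that $\mathbb R^2$ carries a transversal translation net. Let $v_1,v_2$ be its Euclidean unit vector fields, oriented so that $dh(v_i)>0$. Parametrizing the curves $\gamma_i$ by arc length shows that $[v_1,v_2]=0$ and that each field is constant along the orbits of the other. The fields are bounded, hence complete. They define an action of $\mathbb R^2$ with open orbits, which must be transitive.

Along an orbit of either field, the other is a constant vector $(w_1,w_2)$ with

$$w_1\cos J_2-w_2\sin J_2>0.$$

Thus $J_2$ varies by less than $\pi$ along the orbit. By transitivity, the values of $J_2$ at any two points of the plane differ by less than $2\pi$, which is absurd.

## 5. Focus-focus equilibria

### 5.1. The semi-global invariant

Let $n=2$ and $H=H_1$. Assume that $F=(H_1,H_2)$ is a proper map with connected fibres onto a neighbourhood of $0\in\mathbb R^2$. Assume also that its only critical point $m\in\Lambda=F^{-1}(0)$ is of focus-focus type. Then $\Lambda$ is a torus pinched at $m$.

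By Eliasson's theorem [10, 22], there are smooth complex-valued coordinates $(z,w)$ centred at $m$, and a local diffeomorphism $G$ of $\mathbb R^2=\mathbb C$, such that

$$\omega=\operatorname{Re}(dz\wedge dw),\qquad q:=G\circ F=zw.$$

The function $q$ is defined on a neighbourhood of all of $\Lambda$. For $t\in\mathbb C$, let $\Phi_t$ be the time-one map of the Hamiltonian $\operatorname{Re}(tq)$. In the chart,

$$\Phi_t(z,w)=(e^tz,e^{-t}w).$$

The set $\Lambda\setminus\{m\}$ is a single orbit. Hence, for a small $\varepsilon>0$, there is a smooth function $T(c)$, defined near $c=0$, such that $\Phi_{T(c)}(\varepsilon,c/\varepsilon)=(c/\varepsilon,\varepsilon)$. The function $S$ of Vũ Ngọc [21] is defined by

$$dS=\operatorname{Re}\big((T(c)+2\log\varepsilon)\,dc\big),\qquad S(0)=0,\qquad c=c_1+ic_2. \tag{10}$$

We denote its Taylor series by $S^\infty$.

**Theorem 15** ([21]; see also [17, Theorem 4.60]). *The form in (10) is closed. The series $S^\infty$ is independent of the choices made, up to linear terms and changes of sign of $S$, $c_1$ and $c_2$. If two systems have the same series, there is a symplectomorphism between neighbourhoods of their singular fibres which intertwines the maps $F$ up to a local diffeomorphism of $\mathbb R^2$.*

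Whether $S^\infty$ is the Taylor series of a harmonic function is therefore an intrinsic property. Its link with holomorphic symplectic forms appears in the work of Zhao [23]. The new point below is that a single Haantjes operator forces such a form to exist along the whole fibre.

### 5.2. The obstruction

**Theorem 16.** *The following conditions are equivalent:*

- (i) *The system has a Haantjes structure on a neighbourhood of $\Lambda$.*
- (ii) *On a neighbourhood of $\Lambda$ there is a compatible Haantjes operator $K$ with $K^TdH_1=dH_2$.*
- (iii) *$S^\infty$ is the Taylor series of a harmonic function.*

*Proof.* Clearly (i) implies (ii). We prove that (ii) implies (iii) in four steps.

*Step 1: a complex structure near $m$.* The linearization of $X_{H_\alpha}$ at $m$ is $(z,w)\mapsto(t_\alpha z,-t_\alpha w)$, where $t_1,t_2$ are independent over $\mathbb R$. Differentiating $KX_{H_1}=X_{H_2}$ at $m$ shows that $K(m)$ is multiplication by the non-real number $t_2/t_1$.

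Write the characteristic polynomial of $K$ as $((\lambda-a)^2+\mu)^2$, and put

$$b=\sqrt{\max(\mu,0)}.$$

The function $b$ is continuous, and it is smooth on the open set $U=\{b>0\}$, which contains $m$. On $U$, the operator $K$ is diagonalizable over $\mathbb C$ because its eigenspaces have even dimension. Hence $j=(K-aI)/b$ satisfies $j^2=-I$. By Lemma 1, $j$ is a complex structure.

By compatibility, $\Omega=\omega-i\,\omega(j\cdot,\cdot)$ is a $(2,0)$-form. Its differential has type $(2,1)$ and zero real part, so $d\Omega=0$. Thus $\Omega$ is a holomorphic symplectic form on $U$.

*Step 2: the eigenvalues are holomorphic along the fibres.* Near a regular point of $U$, choose functions $s_\alpha$ with $\omega=\sum ds_\alpha\wedge dH_\alpha$. Then $X_{H_\alpha}=\partial_{s_\alpha}$, and

$$j\,\partial_{s_1}=\frac{\partial_{s_2}-a\,\partial_{s_1}}{b}.$$

The fibres of $F$ are therefore complex curves, and $\Omega$ vanishes on them.

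Let $\zeta_\alpha$ be the restriction of $-\iota_{\partial/\partial H_\alpha}\Omega$ to a fibre. It is closed by Cartan's formula, since the flow of $\partial/\partial H_\alpha$ maps fibres to fibres. It has type $(1,0)$ and real part $ds_\alpha$. Hence it is holomorphic and equals $ds_\alpha-i\,ds_\alpha\circ j$. Evaluating on $\partial_{s_1}$ gives

$$\frac{\zeta_1}{\zeta_2}=\frac{1+ia/b}{-i/b}=-a+ib.$$

Thus $-a+ib$ is holomorphic on the regular part of each fibre in $U$.

*Step 3: the complex structure extends along $\Lambda$.* Near $m$, the fibre $\Lambda$ is the union of the discs $z=0$ and $w=0$. By continuity they are $j$-complex at $m$ as well, and $-a+ib$ is holomorphic on each of them.

The function $b$ attains a positive maximum on the compact connected set $\Lambda$. The set where it does so is closed, and it is open by the maximum principle for harmonic functions. Hence $b$ is constant on $\Lambda$, and $\Lambda\subset U$.

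By properness, all nearby fibres lie in $U$. They are compact Riemann surfaces, so $a$ and $b$ are constant on each of them. A local section of $F$ through a regular point of $\Lambda$ shows that $a$ and $b$ are smooth functions of $F$.

*Step 4: a holomorphic Eliasson chart.* We have

$$j^TdH_1=\frac{dH_2-a\,dH_1}{b},\qquad j^TdH_2=a\,j^TdH_1-b\,dH_1.$$

By Step 3, these formulas define a smooth almost complex structure on the base, for which $F$ is holomorphic. It is integrable because the base is a surface. Let $c$ be a holomorphic coordinate centred at $0$.

The critical point $m$ of $c\circ F$ is non-degenerate, since every nonzero real combination of the Hessians of $H_1,H_2$ is non-degenerate. Vey's isochore Morse lemma [20] then provides holomorphic coordinates in which $\Omega=dz\wedge dw$ and $c\circ F=\psi(zw)$, with $\psi$ a local biholomorphism. After replacing $c$ by $\psi^{-1}(c)$, this is an Eliasson chart.

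For this chart, $\Phi_t$ is the complex-time flow of the holomorphic Hamiltonian vector field of $q$ with respect to $\Omega$. By the implicit function theorem, $T$ is holomorphic. By (10), $S$ is harmonic, which proves (iii).

*(iii) implies (i).* Let $S^\infty$ be the Taylor series of a function with differential $\operatorname{Re}(g(c)\,dc)$, where $g$ is holomorphic. We perform the gluing construction of [21] holomorphically. Put $c=zw$ and $R(c)=|e^{g(c)/2}|$. For small $\delta$, consider the domain

$$\{(z,w)\in\mathbb C^2:\ |c|<\delta,\ |z|<2R(c),\ |w|<2R(c)\}.$$

Identify its disjoint ends $\{|z|>R/2\}$ and $\{|w|>R/2\}$ by the map

$$(z,w)\mapsto\big(cze^{-g(c)},\ e^{g(c)}/z\big).$$

This biholomorphism preserves $c$ and $dz\wedge dw$, and it exchanges the inner and outer boundaries of the ends. The quotient is a proper holomorphic fibration with one pinched torus, for which $T(c)+2\log\varepsilon=g(c)$.

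By Theorem 15, our system is isomorphic to this model near $\Lambda$. It therefore has a compatible complex structure $j$ and a holomorphic function $q=G\circ F$, with $G$ a local diffeomorphism. Write $dH_\alpha=\operatorname{Re}(t_\alpha\,dq)$, where the smooth complex functions $t_1,t_2$ are pointwise independent over $\mathbb R$. The operator

$$K=\operatorname{Re}(t_2/t_1)\,I+\operatorname{Im}(t_2/t_1)\,j$$

satisfies $K^TdH_1=dH_2$. The operators $I,K$ span the same module as $I,j$, which is a Haantjes structure by Lemma 1. ∎

The last formula always gives a structure inside an Eliasson chart, and Theorem 8 gives one on the complement of $m$. The obstruction is therefore not local. It consists of infinitely many conditions on the coefficients of $S^\infty$.

### 5.3. The spherical pendulum

**Corollary 17.** *Let $H$ and $L_z$ be the energy and the vertical angular momentum of the spherical pendulum. The system $(H;H,L_z)$ has a Haantjes structure on $T^*S^2$ minus the two equilibria. It has none on any neighbourhood of the pinched torus through the upper equilibrium.*

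*Proof.* The first statement follows from Theorem 8. In dimensionless units, Dullin [9] obtained

$$S=c_1\log32+\tfrac3{32}\,(c_1^2+3c_2^2)+O(|c|^3).$$

Its Laplacian at the origin equals $3/4$, so Theorem 16 gives the second statement. ∎

## 6. Toric systems

Elliptic equilibria also produce global obstructions, in any number of degrees of freedom. No semisimplicity is assumed in the following theorem.

**Theorem 18.** *Let $M$ be a compact connected symplectic toric manifold with moment map $J$ and polytope $\Delta$. There is a smooth function $h$ such that $(h\circ J;J_1,\dots,J_n)$ has a Haantjes structure on $M$ if and only if $M$ is, as a symplectic toric manifold, a product of $n$ two-spheres.*

*Proof.* On a product of spheres, take $H=\sum J_a$, where $J_a$ is the moment map of the $a$-th factor, and let $K_a$ be the projector onto that factor.

Conversely, suppose that a structure exists, and fix an edge of $\Delta$ with vertices $v,v'$. Choose integral affine coordinates $J$ in which $v=0$ and $\Delta$ agrees with the positive orthant near $v$, the edge being

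$$\{0\le J_1\le\ell,\ J_2=\dots=J_n=0\}.$$

Delzant's construction [7] gives an invariant Darboux chart with $J_a=|z_a|^2/2$, containing the discs

$$D_r=\{J_1<r,\ z_2=\dots=z_n=0\},\qquad0<r\le\ell.$$

Let $X_a=X_{J_a}$, which is the linear vector field $A_a$ rotating the $a$-th plane. Let $K_a$ be the basis with $K_aX_H=X_a$, and put $\nu_a=\partial h/\partial J_a$.

Linearizing at the origin gives $K_a(0)\sum_b\nu_b(0)A_b=A_a$. Hence

$$\nu_a(0)\ne0,\qquad\nu_a(0)K_a(0)=\text{the projector onto the $a$-th plane}. \tag{11}$$

In particular, the origin is split. The same argument applies at $v'$. On $D_\ell\setminus\{0\}$ we have $X_H=\nu_1X_1$ and $K_1X_H=X_1\ne0$. Thus $\nu_1\ne0$ on the entire closed edge.

Let $r\le\ell$ be maximal such that $D_r$ consists of split points. Each smaller disc lies in an invariant polydisc of split points. There we label the projectors $\pi_i$ continuously, in agreement with (11), and use the notation (6). Put $\kappa_i=\frac12\operatorname{tr}K_i$, which is a smooth function on $M$.

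*Step 1: on $D_r$ we have $K_i=\kappa_i\pi_i$ and $\kappa_i\ne0$ for $i\ge2$.* On $D_r\setminus\{0\}$ we have $\pi_i^TdH=e_i^1\,dJ_1$. These covectors lie in independent subspaces and their sum is nonzero. Exactly one of the $e_i^1$ is therefore nonzero at each point. By (11) and connectedness, it is $e_1^1$.

For $i\geq2$, the field $\pi_iX_H=\sum_ae_i^aX_a$ consequently vanishes on $D_r$. Its derivative at a point of $D_r$ takes values in $\operatorname{im}\pi_i$, so it has rank at most two. The components of this derivative along $z_2,\dots,z_n$ form the map $\sum_{a\ge2}e_i^aA_a$. Hence at most one $e_i^a$ is nonzero, and exactly one because $\pi_i\neq0$. By connectedness it is $e_i^i$. Thus $\pi_i=e_i^iK_i$, and taking traces gives $e_i^i=1/\kappa_i$.

*Step 2: on every orbit in $D_r$,*

$$\langle1/\kappa_i\rangle=\nu_i,\qquad i\ge2. \tag{12}$$

The coefficients in (7) are smooth torus-invariant functions on the polydiscs. They are therefore smooth functions of $J$ up to the boundary of the orthant [16]. The identities $d\beta_i^b=0$ and $\beta_i^1\wedge\beta_i^i=0$ of Lemma 11 extend to that boundary by continuity.

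By Step 1, at the points of the edge below $D_r$,

$$\beta_i^i=dJ_i,\qquad\beta_i^1=s\,dJ_i,\qquad s=\langle l_i^1/\kappa_i\rangle.$$

Near these points we can thus write $\beta_i^1=\tilde s\,\beta_i^i$, with $\tilde s$ a smooth extension of $s$. Closedness gives $d\tilde s\wedge\beta_i^i=0$. Evaluating on $(\partial_{J_1},\partial_{J_i})$ along the edge yields $ds/dJ_1=0$. By (11), $s(0)=0$, so $s=0$.

Lemma 4 and Step 1 give $\nu_1l_i^1+\nu_i\kappa_i=1$ on $D_r$. Dividing by $\kappa_i$ and averaging proves (12).

*Step 3: $r=\ell$.* Suppose that $r<\ell$. For $i\ge2$, the function $\kappa_i$ has constant sign on $D_r$. By (12) and Fatou's lemma, $1/|\kappa_i|$ is integrable on the boundary circle. Near a zero of a smooth function of one variable, the reciprocal of its modulus is not integrable. Hence $\kappa_i$ has no zeros on this circle.

By continuity, the $K_i/\kappa_i$ with $i\ge2$ are mutually annihilating projectors of rank two on the circle. The operator $\sum_{i\ge2}iK_i/\kappa_i$ has the $n$ distinct eigenvalues $0,2,\dots,n$ there. The circle thus consists of split points. Since these form an open set, this contradicts the maximality of $r$.

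*Step 4: the shape of $\Delta$.* The facets through $v'$ are $J_i=0$ for $i\ge2$, together with

$$J_1':=\ell-J_1+\sum_{i\ge2}m_iJ_i=0$$

for some integers $m_i$. In the coordinates $(J_1',J_2,\dots,J_n)$, the operators $K_i$ with $i\ge2$ are unchanged, whereas $\nu_i$ becomes $\nu_i+m_i\nu_1$. Formula (11), applied at the fixed point over $v'$, gives

$$1/\kappa_i=\nu_i+m_i\nu_1$$

at that point. Letting $J_1\to\ell$ in (12) gives $1/\kappa_i=\nu_i$ at the same point. Since $\nu_1\ne0$, every $m_i$ is zero.

The facets through $v'$ are therefore parallel to those through $v$. The edge was arbitrary and the edge graph of $\Delta$ is connected, so every facet is parallel to a coordinate hyperplane. Thus $\Delta$ is a box. By Delzant's theorem [7], the polytope determines the symplectic toric manifold, and $M$ is a product of spheres. ∎

For example, the standard toric system on $\mathbb{CP}^n$, $n\ge2$, has no global Haantjes structure for any Hamiltonian $h\circ J$. For a generic linear $h$, Theorem 8(a) gives one on the complement of the $n+1$ fixed points.

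## 7. Future perspectives

We have not treated singular fibres containing equilibria with hyperbolic components, nor focus-focus fibres with several pinches. In Theorem 16 the spectral type of the operator propagates by the maximum principle, and in Theorem 18 by averaging over closed orbits. Neither argument applies along a hyperbolic separatrix, so more flexibility may be expected there.

For $n\ge3$, the converse in Theorem 12 remains open for bundles without a Lagrangian section. One would like to know whether the Chern and Lagrangian classes impose further conditions on the net.

Finally, the operators (1) exist for every integrable system away from its equilibria, so their existence alone says nothing about separability. It would be interesting to find conditions on $Y$ under which they help to integrate the equations of motion.
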